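\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Ad}[2]{\operatorname{Ad}\langle #1 \mid #2 \rangle}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\up}{{\uparrow}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Presentations of Adequate Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{adequate monoid, presentation, word problem, Sch\"utzenberger graph, binary relation}
\subjclass[2020]{20M05; 20M10, 20M18, 20M20}

\begin{abstract}
We describe the adequate monoid defined by any presentation in which each
relation has an idempotent side, as a monoid of birooted labelled graphs.
The graphs are obtained from trees by expanding along relations and folding
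along directed cycles. Special cases include Kambites' description of free
adequate monoids, Stephen's description of arbitrary inverse monoids, and
a two-sided version of pretzel monoids. For unrestricted presentations, we
prove that a description by graphs exists exactly when a certain natural
preorder is antisymmetric, and we construct one whenever it exists. An
adequate monoid with $18$ elements shows that it need not exist.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{adequate monoids} of Fountain \cite{Fountain79} are a common
generalisation of inverse monoids and cancellative monoids. Their idempotents
commute, and each element $x$ comes with idempotents $x^+$ and $x^*$ which
control cancellation of $x$ on the right and on the left. With these two
operations they form a quasivariety, so they can be specified by generators
and relations. One would like to be able to read the structure of such a
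monoid from its presentation.

For inverse monoids this is achieved by a geometric theory. Munn
\cite{Munn74} represented the free objects by birooted trees, Margolis and
Meakin \cite{Margolis89} replaced the trees with subgraphs of Cayley graphs,
and Stephen \cite{Stephen90} showed how to build, from any presentation,
a birooted graph characterising each element. For adequate monoids the
first step was taken by Kambites \cite{Kambites11}, who identified the free
adequate monoid with a monoid of retract-free birooted trees. This led to a
quadratic algorithm for its word problem \cite{KambitesKazda14} and to
one-sided variants \cite{KambitesLeft,Heath26}. Branco, Gomes and Gould
\cite{Branco15} constructed a larger family of monoids from actions on
semilattices, studied further in \cite{Branco18,KudryavtsevaLaan}. The closest
predecessor of our work is that of Heath, Kambites and Szak\'acs \cite{Pretzel},
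whose \textit{pretzel monoids} are a left adequate analogue of the
Margolis--Meakin construction. They give a model by finite graphs for the
presentations which declare idempotent all words representing $1$ in a given
right cancellative monoid, and they describe an analogue of Stephen's
methods as a distant goal.

Our main purpose is to give such an analogue for two-sided adequate
monoids. We consider \textit{kernel presentations}, in which every relation
has at least one idempotent side. There is no restriction on the other side,
or on the number of generators or relations. Starting from the tree of an
element we expand along relations as Stephen does, but we fold two edges
together \textit{only when one of them lies on a directed cycle}. We prove
(Theorem~\ref{thm_main}) that two elements are equal exactly when the
resulting graphs admit morphisms in both directions. If there are no
relations then there are no cycles, and this is Kambites' theorem. At the
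other extreme, every inverse monoid presentation can be rewritten as a kernel
presentation; then every edge lies on a cycle, and we obtain Stephen's theorem.
Between these lie two-sided pretzel monoids, for which the graphs are finite.

It is natural to hope for a theorem of this kind for \textit{every}
presentation. We show that there is none, and determine the exact obstruction.
Let $\preceq$ be the least preorder on an adequate monoid such that
$uev \preceq uv$ whenever $e$ is idempotent. A graph which accepts an element
must accept all those above it. We prove that there is no other constraint:
in every adequate monoid, each element has a graph accepting precisely the
elements above it (Theorem~\ref{thm_rep}). It follows that a description by
graphs exists if and only if $\preceq$ is antisymmetric, and in that case our
construction, applied to a suitable closure of the relations, supplies one
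(Theorem~\ref{thm_general}). Antisymmetry can fail, even in a finite adequate
monoid (Theorem~\ref{thm_example}).

The article is arranged as follows. Section~\ref{sec_prelim} fixes notation
and establishes the basic properties of $\preceq$. Sections~\ref{sec_graphs}
and~\ref{sec_algebra} introduce our graphs and the operations on them.
Section~\ref{sec_rep} represents an arbitrary adequate monoid by binary
relations. This is used in Section~\ref{sec_kernel} to prove the main
theorem, and in Section~\ref{sec_general} to treat arbitrary presentations.
Section~\ref{sec_remarks} discusses the scope of the results and related
work, and Section~\ref{sec_applications} contains applications.

\section{Preliminaries}\label{sec_prelim}

An \textit{Ehresmann monoid} \cite{Lawson91} is a monoid with unary
operations $+$ and $*$ which have the same image, such that this image is a
commutative submonoid of idempotents fixed pointwise by both operations, and
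$$x^+x = x = xx^*, \qquad (xy)^+ = (xy^+)^+, \qquad (xy)^* = (x^*y)^*.$$
Elements of the image are called \textit{projections}, and are ordered by
$e \leq f$ if $ef = e$. For a projection $e$ the identities give
$(ex)^+ = ex^+$ and $(xe)^* = x^*e$, and hence $(xy)^+ \leq x^+$ and
$(xy)^* \leq y^*$. Morphisms and subalgebras are always taken in the signature
$(2,1,1,0)$. The monoid $\cB(V)$ of binary relations on a set $V$, composed
from left to right, is Ehresmann when $\rho^+$ and $\rho^*$ are the identity
relations on the domain and range of $\rho$.

A monoid is \textit{adequate} if its idempotents commute and for each element
$z$ there are (necessarily unique) idempotents $z^+$ and $z^*$ such that
$xz = yz \iff xz^+ = yz^+$ and $zx = zy \iff z^*x = z^*y$ for all $x$ and $y$.
An adequate monoid is Ehresmann, and all its idempotents are projections
\cite{Fountain79,Kambites11}. The following converse is well known.

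\begin{proposition}\label{prop_cancel}
An Ehresmann monoid is adequate, with the given operations, provided that
$zx = zy$ implies $z^*x = z^*y$ and $xz = yz$ implies $xz^+ = yz^+$.
\end{proposition}
\begin{proof}
We need only show that an idempotent $x$ is a projection. From $xx = x1$ we
get $x^*x = x^*$, and applying $+$ gives $x^* \leq x^+$. Dually
$x^+ \leq x^*$, so $x = x^+x = x^*x = x^*$.
\end{proof}

A \textit{term} over an alphabet $\Sigma$ is an expression formed from $1$
and the letters by multiplication, $+$ and $*$. Given a map from $\Sigma$ to an
Ehresmann monoid $M$, we write $X_M$ for the value of the term $X$, and we
do not distinguish a letter from its value. A term is \textit{idempotent} if
it is a product of terms of the forms $1$, $X^+$ and $X^*$. A
\textit{relation} is a pair of terms, and $\Ad{\Sigma}{R}$ denotes the adequate
monoid presented by a set $R$ of relations.

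\begin{definition}[Kernel presentations]
A \textit{kernel relation} is a relation in which at least one of the two terms
is idempotent. A \textit{kernel presentation} is one consisting of kernel relations.
\end{definition}

For the rest of this section $M$ is an adequate monoid. For idempotents $e$ and
$f$ put
$$C(e,f) = \{ x \in M : x^+ = e, \ x^* = f \}.$$
A product $xy$ is \textit{matched} if $x^* = y^+$, in which case it lies in
$C(x^+,y^*)$. Thus the sets $C(e,f)$ are the hom-sets of a category
\cite{Lawson91}, whose identity arrows are exactly the idempotents of $M$. Any
product can be rewritten as a matched one:
\begin{equation}\label{eq_match}
xy = (xy^+)(x^*y).
\end{equation}
We call $g \in C(e,f)$ \textit{invertible} if it is invertible in this
category, that is, if there is $g^{-1} \in C(f,e)$ with $gg^{-1} = e$ and
$g^{-1}g = f$. (This does not mean that $g$ is a unit of $M$.)

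\begin{definition}[Orderability]
Let $\preceq$ be the least preorder on $M$ such that $uev \preceq uv$ for all
$u, v \in M$ and all idempotents $e$. We call $M$ \textit{orderable} if
$\preceq$ is antisymmetric.
\end{definition}

Clearly $\preceq$ is compatible with multiplication. Part (ii) of the next
proposition is essentially in \cite[Section~2]{Pretzel}.

\begin{proposition}\label{prop_order}
Let $x, y, h \in M$ with $h$ idempotent.
\begin{itemize}
\item[(i)] If $x \preceq y$ then $x^+ \leq y^+$ and $x^* \leq y^*$.
\item[(ii)] If $x \preceq h$ then $x$ is idempotent.
\item[(iii)] If $h \preceq y$ then $hy = h = yh$.
\item[(iv)] If $xy$ is matched and invertible then $x$ and $y$ are invertible.
\item[(v)] If $x, y \in C(e,f)$, $x \preceq y$ and one of them is invertible,
then $x = y$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) We have $(uev)^+ = (uv^+e)^+ \leq (uv^+)^+ = (uv)^+$, and dually.

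(ii) It suffices to treat $h = uv$ and $x = uev$. The element $k = vhu$ is
idempotent and $uk = hu$. By (i) we have $hx = x$, so
$$x^2 = xhx = uekev = ukev = huev = x.$$

(iii) Suppose first that $uev = h$. Then $k = evhu$ is idempotent,
$ke = ek = k$ and $uk = hu$, so $huv = ukv = ukev = huev = h$. Applying this with
$hu$ in place of $u$ shows that $h(uev) = h$ implies $h(uv) = h$. Induction
along a chain from $h$ to $y$ gives $hy = h$, and the other equality is dual.

(iv) Let $z = y(xy)^{-1} \in C(x^*,x^+)$. Then $xz = x^+$, so $zx$ is an
idempotent in $C(x^*,x^*)$, and hence equals $x^*$. Thus $x$ is invertible,
and so is $y = x^{-1}(xy)$.

(v) If $y$ is invertible then $xy^{-1} \preceq e$, so by (ii) $xy^{-1}$ is an
idempotent in $C(e,e)$, and hence equals $e$. If $x$ is invertible then
$e \preceq yx^{-1}$, so $yx^{-1} = eyx^{-1} = e$ by (iii). In both cases $x = y$.
\end{proof}

\section{Graphs and Folding}\label{sec_graphs}

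In this section we attach a graph to each term, relative to a set $R$ of
relations.

\begin{definition}[$\Sigma$-graphs]
A \textit{graph} is a possibly infinite set of vertices together with a set of
\textit{edges} $(p,a,q)$, where $p$ and $q$ are vertices and $a \in \Sigma$. It
is \textit{birooted} if it has distinguished \textit{start} and \textit{end}
vertices. A \textit{morphism} is a map of vertices which preserves labelled
edges, and also the two roots when both graphs are birooted. Two birooted
graphs are \textit{equivalent} if each has a morphism to the other.
\end{definition}

We use the unpruned operations of \cite{Kambites11}. For birooted graphs $G$ and
$H$, the graph $G \times H$ is formed by gluing the end of $G$ to the start of
$H$. The graph $G^{(+)}$ is $G$ with the end moved to the start, and
$G^{(*)}$ is $G$ with the start moved to the end. Interpreting $1$ as a single
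vertex, and a letter as a single edge from start to end, assigns to each term
$X$ a finite birooted tree $T_X$. It has a directed path from start to end,
called the \textit{trunk}, which is empty if $X$ is idempotent.

In a graph $G$ with vertex set $V$, each letter defines an element of $\cB(V)$,
and so each term $X$ has a value $[X]_G \in \cB(V)$. By induction on $X$, we have
$(p,q) \in [X]_G$ if and only if some morphism $T_X \to G$ takes the start to $p$
and the end to $q$. In particular $q$ is then \textit{reachable} from $p$, that
is, there is a (possibly empty) directed path from $p$ to $q$. We say that $G$
\textit{satisfies} a relation $(U,V)$ if $[U]_G = [V]_G$. A birooted graph with
start $s$ and end $t$ \textit{accepts} $X$ if $(s,t) \in [X]_G$.

\begin{definition}[Folded and closed graphs]
An edge $(p,a,q)$ is \textit{cyclic} if $p$ is reachable from $q$. A graph is
\textit{folded} if every cyclic edge $(p,a,q)$ is the only edge labelled $a$
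which leaves $p$, and the only edge labelled $a$ which enters $q$. It is
\textit{$R$-closed} if it is folded and satisfies all the relations in $R$.
\end{definition}

Failures of closure are repaired by two kinds of move.
\begin{itemize}
\item \textit{Expansion.} If $(U,V)$ or $(V,U)$ lies in $R$ and
$(p,q) \in [U]_G \setminus [V]_G$, take a new copy of $T_V$, and identify its
start with $p$ and its end with $q$. (If $V$ is idempotent, this identifies $p$
with $q$.)
\item \textit{Folding.} If $(p,a,q)$ is cyclic and $(p,a,q')$ is an edge,
identify $q$ with $q'$. Dually, if $(p,a,q)$ is cyclic and $(p',a,q)$ is an edge,
identify $p$ with $p'$.
\end{itemize}

\begin{definition}[Closure]
Let $G_0 = G$, and obtain $G_{n+1}$ from $G_n$ by performing simultaneously
all the moves available in $G_n$. The \textit{closure} $\cl_R(G)$ is the direct
limit of the natural morphisms $G_0 \to G_1 \to \cdots$, with roots inherited
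from $G$ if it has them. For a term $X$ we write $\Gamma_R(X) = \cl_R(T_X)$.
\end{definition}

For example, let $R = \{(ab,1)\}$. The tree $T_{ba}$ has edges $(p,b,q)$ and
$(q,a,r)$. An expansion at $q$ attaches a cycle with edges $(q,a,q')$ and
$(q',b,q)$, after which folding identifies both $p$ and $r$ with $q'$. So the
roots of $\Gamma_R(ba)$ coincide, reflecting the fact that $ba$ is idempotent.

\begin{proposition}\label{prop_closure}
The graph $\cl_R(G)$ is $R$-closed, and every morphism from $G$ to an
$R$-closed graph factors through $G \to \cl_R(G)$.
\end{proposition}
\begin{proof}
Every finite subgraph of $\cl_R(G)$ is the isomorphic image of a subgraph of
some $G_n$. So any configuration calling for a move lifts to some $G_n$, and
has been repaired in $G_{n+1}$. This proves the first claim.

Now let $\theta : G_n \to H$ be a morphism with $H$ closed. If
$(p,q) \in [U]_{G_n}$ calls for an expansion, then
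$(\theta(p),\theta(q)) \in [U]_H = [V]_H$, so $\theta$ extends over the new copy
of $T_V$ compatibly with its attachment. Since $\theta$ takes cyclic edges to
cyclic edges, it agrees on any two vertices identified by folding. So $\theta$
factors through $G_{n+1}$, and we may iterate and pass to the limit.
\end{proof}

An edge is a \textit{bridge} if its ends are not joined by an undirected path
avoiding it. We call a graph \textit{tree-like} if each edge is either cyclic
or a bridge.

\begin{proposition}\label{prop_treelike}
If $R$ consists of kernel relations then every $\Gamma_R(X)$ is tree-like.
\end{proposition}
\begin{proof}
Let $H$ be tree-like, and let $\overline H$ be its quotient by an equivalence
relation generated by pairs of vertices in which one is reachable from the
other. We claim that $\overline H$ is tree-like. Let $d$ be an edge of $H$ whose
image $\overline d$ is not cyclic. Then $d$ is not cyclic, so it is a bridge, and
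there is a set $A$ of vertices such that $d$ is the only edge with exactly one
end in $A$. A directed path joining a generating pair becomes closed in
$\overline H$, so it cannot use $d$. Hence $A$ is a union of equivalence
classes, and $\overline d$ is the only edge with exactly one end in the image of
$A$. So $\overline d$ is a bridge, which proves the claim.

Now suppose that $G_n$ is tree-like. Attach each of the new trees $T_V$ to the
appropriate vertex $p$ by its start only; the result $H$ is tree-like. To
obtain $G_{n+1}$ we must identify the end of each such tree with the
appropriate vertex $q$, and perform the folds. If $U$ is idempotent then
$q = p$, and the end of $T_V$ is reachable from $q$. If $V$ is idempotent then
the end of $T_V$ is $p$, from which $q$ is reachable. In a fold, $q'$ is
reachable from $q$ by way of $p$, or dually $p$ is reachable from $p'$ by way of
$q$. So the claim shows that $G_{n+1}$ is tree-like.

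Finally, an edge of the limit which is not a bridge lifts to an edge of some
$G_n$ which is not a bridge. The latter is cyclic, and hence so is the former.
\end{proof}

\section{Algebra on Graphs}\label{sec_algebra}

Proposition~\ref{prop_closure} shows that $\Gamma_R(X)$ has a morphism to an
$R$-closed birooted graph $H$ exactly when $H$ accepts $X$. It follows that the
following are equivalent:
\begin{itemize}
\item $\Gamma_R(X)$ accepts $Y$;
\item there is a morphism $\Gamma_R(Y) \to \Gamma_R(X)$;
\item $[X]_H \subseteq [Y]_H$ for every $R$-closed graph $H$.
\end{itemize}
Write $X \equiv_R Y$ if $\Gamma_R(X)$ and $\Gamma_R(Y)$ are equivalent, or what is
the same, if every $R$-closed graph satisfies $(X,Y)$.

\begin{definition}[The graph monoid]
Let $\cG(R)$ be the set of equivalence classes of the graphs $\Gamma_R(X)$, with
the operations
$$GH = \cl_R(G \times H), \qquad G^+ = G^{(+)}, \qquad G^* = G^{(*)}$$
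and the constant $\Gamma_R(1)$.
\end{definition}

\begin{proposition}\label{prop_graphmonoid}
The operations on $\cG(R)$ are well defined, and $X \mapsto \Gamma_R(X)$ is a
morphism from the term algebra onto $\cG(R)$ with kernel $\equiv_R$. Moreover,
$\cG(R)$ is an Ehresmann monoid which satisfies $R$ and embeds in some $\cB(V)$.
\end{proposition}
\begin{proof}
The operations respect equivalence, by Proposition~\ref{prop_closure}. Let $H$ be
$R$-closed, with start $s$ and end $t$. Then
$\cl_R(\Gamma_R(X) \times \Gamma_R(Y))$ has a morphism to $H$ if and only if
there is a vertex $r$ with $(s,r) \in [X]_H$ and $(r,t) \in [Y]_H$, that is, if
and only if $\Gamma_R(XY)$ has a morphism to $H$. Taking $H$ to be each of these
two graphs in turn shows that they are equivalent. The same argument applies to
$+$ and $*$.

Let $D$ be the disjoint union of all the graphs $\Gamma_R(X)$. Then $D$ is
$R$-closed, and $[X]_D = [Y]_D$ if and only if $X \equiv_R Y$. So $\cG(R)$ is
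isomorphic to the Ehresmann monoid of all the binary relations $[X]_D$.
\end{proof}

\begin{proposition}\label{prop_adequate}
If $R$ consists of kernel relations then $\cG(R)$ is adequate.
\end{proposition}
\begin{proof}
The graph $D$ of the previous proof is folded, and by
Proposition~\ref{prop_treelike} it is tree-like. Suppose that $(p,a,q)$ and
$(p,a,q')$ are distinct edges of $D$, and that some vertex $r$ is reachable from
both $q$ and $q'$. Neither edge is cyclic, because $D$ is folded. So directed
paths from $q$ and $q'$ to $r$ avoid $p$, and together with $(p,a,q')$ they show
that $(p,a,q)$ is not a bridge. This is a contradiction. By induction on length,
two directed paths with the same first vertex and the same label coincide if
some vertex is reachable from both of their last vertices.

Now suppose that $[ZX]_D = [ZY]_D$, and let $(q,r) \in [Z^*X]_D$. Choose $p$ with
$(p,q) \in [Z]_D$. Then $(p,r) \in [ZY]_D$, so there is $q'$ with
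$(p,q') \in [Z]_D$ and $(q',r) \in [Y]_D$. The trunk of $T_Z$ labels paths from $p$
to $q$ and to $q'$, and $r$ is reachable from both. Hence $q = q'$ and
$(q,r) \in [Z^*Y]_D$. By symmetry $[Z^*X]_D = [Z^*Y]_D$. The other implication
in Proposition~\ref{prop_cancel} is dual.
\end{proof}

Let $M$ be an adequate monoid generated by $\Sigma$. An \textit{$M$-automaton}
is a birooted graph for which acceptance of a term $X$ depends only on $X_M$.

\begin{lemma}\label{lemma_upward}
If an $M$-automaton accepts $X$, and $X_M \preceq Y_M$, then it accepts $Y$.
\end{lemma}
\begin{proof}
Every idempotent of $M$ is the value of a term $Z^+$, and
$[UZ^+V]_G \subseteq [UV]_G$ in every graph $G$.
\end{proof}

\begin{corollary}\label{cor_complete}
Let $M = \Ad{\Sigma}{R}$ be given by a kernel presentation. Then each
$\Gamma_R(X)$ satisfies every relation which holds in $M$, and accepts every $Y$
with $X_M \preceq Y_M$.
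\end{corollary}
\begin{proof}
By Propositions~\ref{prop_graphmonoid} and~\ref{prop_adequate}, $U_M = V_M$ implies
$U \equiv_R V$. This is the first claim, and the second follows from
Lemma~\ref{lemma_upward}.
\end{proof}

\section{Representations by Binary Relations}\label{sec_rep}

Our next task is to show that the graphs do not accept too much. Throughout this
section $M$ is an arbitrary adequate monoid. We shall build a representation of
$M$ one point at a time, using the method of networks from the theory of relation
algebras \cite{HirschHodkinson}. For $A \subseteq C(e,f)$ we write $\up A$ for
the upward closure of $A$ under $\preceq$ \textit{within} $C(e,f)$.

\begin{definition}[Networks]
A \textit{network} is a set $\Omega$ of points, with an idempotent $\ell(p)$ for
each point $p$ and a set $N(p,q) \subseteq C(\ell(p),\ell(q))$ for each pair of
points, such that
\begin{itemize}
\item[(N1)] $N(p,q) = \up N(p,q)$;
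\item[(N2)] $N(p,q)N(q,r) \subseteq N(p,r)$;
\item[(N3)] $N(p,p) = \{\ell(p)\}$, and $N(p,q)$ contains no idempotent if $p \neq q$;
\item[(N4)] if $g \in N(p,q)$ is invertible then $g^{-1} \in N(q,p)$.
\end{itemize}
It is \textit{saturated} if also
\begin{itemize}
\item[(S1)] whenever $y^+ = \ell(p)$ there is $r$ with $y \in N(p,r)$;
\item[(S2)] whenever $y^* = \ell(p)$ there is $r$ with $y \in N(r,p)$;
\item[(S3)] whenever a matched product $yz$ lies in $N(p,q)$, there is $r$
with $y \in N(p,r)$ and $z \in N(r,q)$.
\end{itemize}
\end{definition}

We shall repeatedly use the following consequence of (N2) and (N3):
\begin{equation}\label{eq_cycle}
\parbox{0.8\textwidth}{if $N(p,q)$ and $N(q,p)$ are both non-empty, then they are
singletons whose elements are mutually inverse.}
\end{equation}

\begin{lemma}\label{lemma_saturate}
For each $x \in M$ there is a saturated network with points $s$ and $t$ such that
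$N(s,t) = \up\{x\}$.
\end{lemma}
\begin{proof}
We first show that any one unmet requirement of the form (S1), (S2) or (S3)
can be met by adding a point $r$, without changing $\ell$ or $N$ on the old points.
By duality we need not consider (S2). In each case we put $\ell(r) = y^*$ and
$N(r,r) = \{y^*\}$; this set is upward closed by Proposition~\ref{prop_order}(v).
The letters $u$ and $v$ will denote old points.

\textit{Case 1: (S1), with $y$ invertible.} Put
$$N(u,r) = N(u,p)y, \qquad N(r,u) = y^{-1}N(p,u).$$
Multiplication by $y$ or $y^{-1}$ is a bijection between hom-sets which preserves
and reflects both $\preceq$ and invertibility, so (N1), (N2) and (N4) are
inherited from the point $p$. If $N(u,r)$ contained an idempotent then
$y^{-1} \in N(u,p)$, and if $N(r,u)$ did then $y \in N(p,u)$. By (N4), either would
mean that the requirement was already met. So (N3) holds.

\textit{Case 2: (S3), with $y$ or $z$ invertible.} By duality suppose that $y$ is
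invertible. Using Case~1 if necessary, find $r$ with $y \in N(p,r)$. Then
$z = y^{-1}(yz) \in N(r,q)$ by (N4) and (N2).

\textit{Case 3: (S3), with neither $y$ nor $z$ invertible.} Put
$$N(u,r) = \up\big(N(u,p)y\big), \qquad N(r,u) = \up\big(zN(q,u)\big).$$
By Proposition~\ref{prop_order}(iv) and (v) these sets contain no invertible
element, so (N3) and (N4) hold. Condition (N1) is clear. For (N2) we have
$$N(u,r)N(r,v) \subseteq \up\big(N(u,p)\,yz\,N(q,v)\big) \subseteq N(u,v).$$
Also $N(r,u)N(u,r)$ is empty. Indeed, otherwise $N(q,p) \supseteq N(q,u)N(u,p)$
would be non-empty, so that $yz$, and hence $y$, would be invertible by
\eqref{eq_cycle}. The remaining instances of (N2) are immediate.

\textit{Case 4: (S1), with $y$ not invertible.} Put $N(u,r) = \up(N(u,p)y)$ and
$N(r,u) = \emptyset$. The verification is contained in that of Case~3.

Now begin with a single point $s$, where $\ell(s) = x^+$. If $x$ is idempotent let
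$t = s$, and otherwise add $t$ by applying Case~1 or Case~4 to $y = x$. Then
$N(s,t) = \up\{x\}$, using Proposition~\ref{prop_order}(v) when $x$ is invertible.
A union of a chain of networks, each extending its predecessors, is a network, and
a requirement once met remains met. So by transfinite recursion any network has an
extension in which all its requirements are met. Repeating this countably many
times and taking the union gives a saturated network.
\end{proof}

For a saturated network $\Omega$ and $y \in M$, define
$$\phi(y) = \{ (p,q) : w \preceq y \text{ for some } w \in N(p,q) \}.$$

\begin{lemma}\label{lemma_morphism}
The map $\phi : M \to \cB(\Omega)$ is a morphism, and $(p,q) \in \phi(y)$ if and
only if $\ell(p)\,y\,\ell(q) \in N(p,q)$.
\end{lemma}
\begin{proof}
Let $y' = \ell(p)\,y\,\ell(q)$, so that $y' \preceq y$. If $w \in N(p,q)$ and
$w \preceq y$ then $w = \ell(p)\,w\,\ell(q) \preceq y'$.
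Proposition~\ref{prop_order}(i) then shows that $y' \in C(\ell(p),\ell(q))$, so
$y' \in N(p,q)$ by (N1). This proves the second claim. With (N3) it gives
$$\phi(e) = \{ (p,p) : \ell(p) \leq e \}$$
for each idempotent $e$. In particular $\phi(1)$ is the identity relation.

By (N2) we have $\phi(y)\phi(z) \subseteq \phi(yz)$. Conversely, let
$(p,q) \in \phi(yz)$. Using \eqref{eq_match}, the element $(\ell(p)y)(z\ell(q))$ of
$N(p,q)$ is a matched product $y_1z_1$ with $y_1 \preceq y$ and $z_1 \preceq z$. So
$(p,q) \in \phi(y)\phi(z)$ by (S3).

If $p$ lies in the domain of $\phi(y)$ then $\ell(p) \leq y^+$, by
Proposition~\ref{prop_order}(i). Conversely, if $\ell(p) \leq y^+$ then
$(\ell(p)y)^+ = \ell(p)$, and (S1) puts $p$ in the domain of $\phi(y)$. Thus
$\phi(y^+) = \phi(y)^+$, and dually $\phi(y^*) = \phi(y)^*$.
\end{proof}

Given a map $\Sigma \to M$, we regard $\Omega$ as a graph with an edge $(p,a,q)$
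whenever $(p,q) \in \phi(a)$. Then $[X]_\Omega = \phi(X_M)$ for every term $X$. By
(N2) and (N3), if $q$ is reachable from $p$ then $N(p,q)$ is non-empty.

\begin{lemma}\label{lemma_folded}
The graph $\Omega$ is folded.
\end{lemma}
\begin{proof}
Let $(p,a,q)$ be cyclic. By \eqref{eq_cycle} the element $g = \ell(p)\,a\,\ell(q)$ of
$N(p,q)$ is invertible, with $g^{-1} \in N(q,p)$. Now
$$\ell(q) = g^{-1}g = g^{-1}a\,\ell(q) \preceq g^{-1}a,$$
so Proposition~\ref{prop_order}(iii) gives $g^{-1}a = \ell(q)g^{-1}a = \ell(q)$. If
$(p,a,q')$ is any edge then $(q,q') \in \phi(g^{-1})\phi(a) = \phi(\ell(q))$, whence
$q' = q$. The other condition is dual.
\end{proof}

\begin{theorem}\label{thm_rep}
Let $M$ be an adequate monoid, let $\Sigma \to M$ be a map, and let $x \in M$. There
is a folded birooted graph which satisfies every relation holding in $M$, and which
accepts a term $Y$ if and only if $x \preceq Y_M$.
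\end{theorem}
\begin{proof}
Take the network of Lemma~\ref{lemma_saturate}, with start $s$ and end $t$, and apply
Lemmas~\ref{lemma_morphism} and~\ref{lemma_folded}. Since $N(s,t) = \up\{x\}$, we
have $(s,t) \in \phi(y)$ exactly when $x \preceq y$.
\end{proof}

\begin{corollary}\label{cor_sound}
Let $R$ be any set of relations which hold in an adequate monoid $M$. If
$\Gamma_R(X)$ accepts $Y$ then $X_M \preceq Y_M$.
\end{corollary}
\begin{proof}
The graph given by Theorem~\ref{thm_rep} for $x = X_M$ is $R$-closed and accepts $X$.
It therefore accepts $Y$.
\end{proof}

\section{Monoids with Kernel Presentations}\label{sec_kernel}

Corollaries~\ref{cor_complete} and~\ref{cor_sound} show that, for a kernel
presentation, our graphs compute the preorder $\preceq$. It remains to prove that
this preorder is antisymmetric, which we do by means of a normal form.

\begin{definition}[Reduced factorisations]
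Let $M$ be an adequate monoid generated by $\Sigma$. A \textit{reduced factorisation}
of $x \in M$ is a sequence $(g_0,a_1,g_1,\dots,a_n,g_n)$, where $n \geq 0$, each $g_i$
is invertible and each $a_i$ is a letter, such that
$x = g_0a_1g_1 \cdots a_ng_n$ and each
$$d_i = g_{i-1}^*\,a_i\,g_i^+$$
is a non-invertible element of $C(g_{i-1}^*,g_i^+)$.
\end{definition}

Note that $x$ is then the matched product $g_0d_1g_1 \cdots d_ng_n$.

\begin{lemma}\label{lemma_exists}
Every element of $M$ has a reduced factorisation.
\end{lemma}
\begin{proof}
Each element has the form $x = e_0a_1e_1 \cdots a_ke_k$, with the $e_i$ idempotent and
the $a_i$ letters. We claim that $x$ is a matched product of an idempotent and $k$
elements of the form $d = d^+ad^*$ with $a \in \Sigma$. This is clear if $k = 0$.
Otherwise write $x = yz$ with $z = a_ke_k$, and use \eqref{eq_match}. The inductive
hypothesis applies to $yz^+$, while $d = y^*a_ke_k$ satisfies $d^+ \leq y^*$ and
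$d^* \leq e_k$, and hence $d = d^+a_kd^*$. This proves the claim. Now multiply together
consecutive invertible factors, and insert idempotents wherever an invertible factor
is missing.
\end{proof}

\begin{proposition}\label{prop_unique}
Let $M = \Ad{\Sigma}{R}$ be given by a kernel presentation, and suppose that
$x \preceq y \preceq x$ in $M$. Then every reduced factorisation of $x$ is equal to
every reduced factorisation of $y$. In particular $M$ is orderable.
\end{proposition}
\begin{proof}
Let $(g_0,a_1,\dots,a_n,g_n)$ and $(h_0,b_1,\dots,b_m,h_m)$ be reduced factorisations
of $x$ and $y$, and let $d_1, \dots, d_n$ be as in the definition for the first of
these. Choose terms $X_i$ and $Y_j$ with values $g_i$ and $h_j$, and put
$$X = X_0a_1X_1 \cdots a_nX_n, \qquad Y = Y_0b_1Y_1 \cdots b_mY_m.$$
We call the trunk edges of $T_X$ and $T_Y$ which come from the letters $a_i$ and $b_j$
shown here the \textit{displayed} edges. Let $\delta_i$ be the image in $\Gamma_R(X)$
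of the $i$th displayed edge of $T_X$.

Take a saturated network $\Omega$ with $x \in N(s,t)$. By (S3) it has points
$$s = q_0, \ p_1, \ q_1, \ \dots, \ p_n, \ q_n, \ p_{n+1} = t$$
with $d_i \in N(p_i,q_i)$ and $g_i \in N(q_i,p_{i+1})$. By (N4) and \eqref{eq_cycle},
\begin{equation}\label{eq_rigid}
N(q_i,p_{i+1}) = \{g_i\} \qquad \text{and} \qquad N(q_i,p_i) = \emptyset.
\end{equation}
There is a morphism $T_X \to \Omega$ taking the roots to $s$ and $t$ and the $i$th
displayed edge to $(p_i,a_i,q_i)$. Since $\Omega$ is $R$-closed, it factors through a
morphism $\psi : \Gamma_R(X) \to \Omega$. By \eqref{eq_rigid} the edge $\psi(\delta_i)$
is not cyclic, so neither is $\delta_i$. By Proposition~\ref{prop_treelike}, then,
$\delta_i$ is a bridge.

The image of the trunk of $T_X$ is a directed path from start to end which crosses
$\delta_1, \dots, \delta_n$ in that order. Since these edges are not cyclic they are
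distinct, and no directed path can cross two of them in the opposite order. Since they
are bridges, each separates the start from the end. Hence \textit{every} directed path
from the start to the end of $\Gamma_R(X)$ crosses $\delta_1, \dots, \delta_n$ in order.

As $x \preceq y$, Corollary~\ref{cor_complete} gives a morphism
$\mu : T_Y \to \Gamma_R(X)$. Suppose that $\mu$ takes the roots of the subtree $T_{Y_j}$
to $u$ and $v$, and let $Z$ be a term with value $h_j^{-1}$. By the same corollary,
$\Gamma_R(X)$ satisfies $(Y_j^*,Z^+)$ and $(Y_jZ,Y_j^+)$. The first relation provides a
vertex $w$ with $(v,w) \in [Z]$, and the second forces $w = u$. So $u$ is reachable from
$v$, and $\mu$ takes all trunk edges of $T_{Y_j}$ to cyclic edges. Consequently
$\delta_1, \dots, \delta_n$ are the images, in order, of displayed edges of $T_Y$. In
particular $n \leq m$.

By symmetry $m = n$, so $\mu$ takes the $i$th displayed edge of $T_Y$ to $\delta_i$. Thus
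$a_i = b_i$, and applying $\psi$ we find that $(q_i,p_{i+1}) \in \phi(h_i)$ for
$0 \leq i \leq n$. By \eqref{eq_rigid} this means that $g_i \preceq h_i$. By symmetry also
$h_i \preceq g_i$, and so $g_i = h_i$ by Proposition~\ref{prop_order}(i) and (v).
Orderability now follows from Lemma~\ref{lemma_exists}.
\end{proof}

We can now assemble the main theorem.

\begin{theorem}\label{thm_main}
Let $M = \Ad{\Sigma}{R}$, where every relation in $R$ has an idempotent side. For all
terms $X$ and $Y$,
\begin{itemize}
\item[(i)] $\Gamma_R(X)$ accepts $Y$ if and only if $X_M \preceq Y_M$; and
\item[(ii)] $\Gamma_R(X)$ and $\Gamma_R(Y)$ are equivalent if and only if $X_M = Y_M$.
\end{itemize}
Thus $X_M \mapsto \Gamma_R(X)$ is an isomorphism from $M$ onto the graph monoid $\cG(R)$.
\end{theorem}
\begin{proof}
Part (i) combines Corollaries~\ref{cor_complete} and~\ref{cor_sound}. Part (ii) follows
from (i) and Proposition~\ref{prop_unique}, and the last statement from
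Proposition~\ref{prop_graphmonoid}.
\end{proof}

\section{Arbitrary Presentations}\label{sec_general}

In the descriptions of Munn, Stephen and Kambites, and in Theorem~\ref{thm_main}, the
graph of an element of $M$ is an $M$-automaton, and distinct elements are told apart by
such automata. In this section we determine when any description with this property is
possible.

For general $R$ the cancellation laws have to be taken into account. Call a set $Q$ of
relations \textit{cancellative} if, for all terms $X$, $Y$ and $Z$,
\begin{align*}
ZX \equiv_Q ZY \ &\implies \ (Z^*X,Z^*Y) \in Q, \quad \text{and} \\
XZ \equiv_Q YZ \ &\implies \ (XZ^+,YZ^+) \in Q.
\end{align*}
Since $\equiv_Q$ increases with $Q$, any intersection of cancellative sets is
cancellative. So there is a least cancellative set $\hat R$ containing $R$; it is
obtained from $R$ by iterating these two rules.

\begin{theorem}\label{thm_general}
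Let $M = \Ad{\Sigma}{R}$, where $R$ is any set of relations. Then $\cG(\hat R)$ is the
greatest orderable adequate quotient of $M$. Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] $M$ is orderable;
\item[(ii)] $X_M \mapsto \Gamma_{\hat R}(X)$ is an isomorphism from $M$ onto $\cG(\hat R)$;
\item[(iii)] $M$ embeds in $\cB(V)$ for some set $V$;
\item[(iv)] whenever $X_M \neq Y_M$, some $M$-automaton accepts exactly one of $X$ and $Y$.
\end{itemize}
\end{theorem}
\begin{proof}
By Propositions~\ref{prop_graphmonoid} and~\ref{prop_cancel}, $\cG(\hat R)$ is adequate and
satisfies $R$, so it is a quotient of $M$. The graphs $\Gamma_{\hat R}(X)$ are
$\cG(\hat R)$-automata which separate its elements, so it is orderable by
Lemma~\ref{lemma_upward}.

Let $M'$ be any orderable adequate quotient of $M$, and let $Q \supseteq R$ be the set of
all relations which hold in $M'$. If $X \equiv_Q Y$ then
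$X_{M'} \preceq Y_{M'} \preceq X_{M'}$ by Corollary~\ref{cor_sound}, so $(X,Y) \in Q$. As
$M'$ is adequate, it follows that $Q$ is cancellative, and hence contains $\hat R$.
Therefore $X \equiv_{\hat R} Y$ implies $X_{M'} = Y_{M'}$, and the map $M \to M'$ factors
through $\cG(\hat R)$.

This proves the first statement, and shows that (i) implies (ii).
Proposition~\ref{prop_graphmonoid} shows that (ii) implies (iii). An embedding as in (iii)
makes $V$ into a graph which is an $M$-automaton for every choice of roots, and this
gives (iv). Finally, (iv) implies (i) by Lemma~\ref{lemma_upward}.
\end{proof}

The theorem applies to many monoids besides those with kernel presentations. For example,
if $ue = (ue)^+u$ for all $u \in M$ and all idempotents $e$, then $x \preceq y$ implies
$x = x^+y$, and so $M$ is orderable. This covers all ample monoids, and in particular all
cancellative monoids. We now show that it does not apply to every adequate monoid, and that
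orderability cannot be expressed by finitely many quasi-identities.

\begin{theorem}\label{thm_example}
For each $n \geq 2$ there is an adequate monoid $S_n$ with $7n+4$ elements which is not
orderable, although each subalgebra generated by fewer than $n$ elements is orderable. In
particular, the $18$-element adequate monoid $S_2$ has two elements which no
$S_2$-automaton distinguishes.
\end{theorem}
\begin{proof}
Let $L$ be the semilattice $\{0\} \cup \{e_i, f_i : i \in \mathbb{Z}/n\mathbb{Z}\}$, in which
$e_if_i = f_i$ and elements with different indices have product $0$. Adjoin an identity to
$L$, and let $E_{jk}$ denote the $3 \times 3$ matrix units. The identity matrix, $E_{11}$,
$E_{33}$ and the matrices
$$xE_{12}, \quad xE_{22}, \quad xE_{23}, \quad xE_{13} \qquad (x \in L)$$
form a monoid with $8n+4$ elements. Multiplication on either side by a given element either
fixes all the matrices $xE_{13}$ or sends them all to $0$. So identifying $f_{i+1}E_{13}$
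with $e_iE_{13}$ for each $i$ defines a congruence. Let $S_n$ be the quotient, and let $u_i$
be the class of $e_iE_{13}$.

The idempotents of $S_n$ are the diagonal matrices, and they commute. Put $z^* = z$ if $z$ is
idempotent, and for non-zero $x \in L$ put
$$(xE_{12})^* = xE_{22}, \qquad (xE_{23})^* = u_i^* = E_{33}.$$
In each case $zz^* = z$. We claim that left multiplication by $z$ is injective on $z^*S_n$,
so that $zv = zw \iff z^*v = z^*w$. This is trivial if $z$ is idempotent, and also if
$z^* = E_{33}$, since $E_{33}S_n = \{E_{33},0\}$. If $z = xE_{12}$ then $z^*S_n$ consists of
the elements $yE_{22}$ and $yE_{23}$ with $y \leq x$, which are sent to $yE_{12}$ and
$yE_{13}$. No two of these have been identified, because $n \geq 2$. This proves the claim.
Reflection in the antidiagonal is an anti-automorphism, so $S_n$ is adequate. However,
$$u_{i-1} = (e_iE_{12})(f_iE_{22})(e_iE_{23}) \preceq (e_iE_{12})(e_iE_{23}) = u_i$$
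for every $i$, so $S_n$ is not orderable. By Lemma~\ref{lemma_upward}, no $S_n$-automaton
distinguishes the elements $u_i$.

A subalgebra generated by fewer than $n$ elements omits, for some $i$, all the elements
$xE_{12}$, $xE_{22}$ and $xE_{23}$ with $x \in \{e_i,f_i\}$. By
Proposition~\ref{prop_order}(i), a cycle of steps $vew \preceq vw$ stays inside one hom-set,
and the only hom-set with more than one element is $C(E_{11},E_{33}) = \{u_0,\dots,u_{n-1}\}$.
The only non-trivial steps in this set are those from $u_{j-1}$ to $u_j$, and such a step
requires $v = e_jE_{12}$. So the step with $j = i$ is unavailable in the subalgebra, which is
therefore orderable.
\end{proof}

\section{Remarks}\label{sec_remarks}

Even when $M$ is not orderable, our graphs determine as much as any graphs can. Suppose that
$R$ presents the adequate monoid $M$ as an Ehresmann monoid; for example, $R$ might consist of
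all the relations holding in $M$. Then every $R$-closed birooted graph is an $M$-automaton, so
by Lemma~\ref{lemma_upward} and Corollary~\ref{cor_sound} the graph $\Gamma_R(X)$ accepts $Y$
exactly when $X_M \preceq Y_M$. By Proposition~\ref{prop_order}, this suffices to recognise the
invertible elements and to distinguish between them.

In Sections~\ref{sec_rep} and~\ref{sec_kernel} we never cancelled in $M$; we used only that $M$
is Ehresmann and that its idempotents are projections. A kernel presentation therefore defines
the same monoid in this larger quasivariety as it does among adequate monoids. Unlike the free
case, this does not extend to all Ehresmann monoids. The bicyclic monoid with $x^+ = x^* = 1$
for all $x$ is Ehresmann and satisfies $ab = 1$, but its idempotent $ba$ is not a projection.

The closure of Section~\ref{sec_graphs} is modelled on Stephen's procedure \cite{Stephen90},
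and is an instance of the \textit{chase} of database theory \cite{BeeriVardi}. The idea of
identifying the ends of a path with idempotent label is due to Heath, Kambites and Szak\'acs
\cite{Pretzel}. When both sides of every relation are idempotent no cycles arise, and our
reduced factorisations correspond to the paths used as normal forms by Kudryavtseva and Laan
\cite{KudryavtsevaLaan} for the monoids of \cite{Branco15}.

Orders of the kind considered here were studied by Stokes \cite{Stokes}, who gave an Ehresmann
semigroup admitting no such order. For general algebras of binary relations with domain and
range, there is no finite axiomatisation \cite{HirschMikulas}; see also \cite{Semrl} for related
obstructions. What Theorem~\ref{thm_general} adds is that, for adequate monoids, the obvious
necessary condition for representability is sufficient. When $ue = (ue)^+u$ holds, a
representation by partial functions was already provided by Schein \cite{Schein70}.

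Two limitations should be noted. The passage from $R$ to $\hat R$ in Theorem~\ref{thm_general}
involves all the graphs at once, whereas the procedure of Theorem~\ref{thm_main} works locally in
a single graph. Also, our arguments use both unary operations, and we make no claim about
presentations of left adequate monoids.

\section{Applications}\label{sec_applications}

We first check that Theorem~\ref{thm_main} contains the two results which motivated it. Recall
that a finite birooted graph has, up to isomorphism, a unique minimal retract, its \textit{core},
and that two such graphs are equivalent exactly when their cores are isomorphic \cite{Hell92}.

If $R = \emptyset$ then $\Gamma_R(X) = T_X$, because a tree has no cyclic edges. Every finite
birooted tree with a trunk has the form $T_X$, by induction on the number of edges. So the free
adequate monoid consists of the cores of such trees, multiplied by gluing and retracting. This is
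the main theorem of \cite{Kambites11}, on which our proofs have not relied.

Next consider an inverse monoid presentation with generators $A$ and relations $u_i = v_i$. Let
$\Sigma = A \cup A^{-1}$, and let $R$ consist of the kernel relations
$$aa^{-1} = a^+ \quad (a \in \Sigma), \qquad u_iv_i^{-1} = u_i^+, \qquad u_iv_i^{-1} = v_i^+.$$
In $M = \Ad{\Sigma}{R}$ we have $aa^{-1}a = a$ for each $a \in \Sigma$. The regular elements of an
adequate monoid form a subalgebra, so $M$ is inverse. In an inverse monoid the last two relations
are together equivalent to $u_i = v_i$, so $M$ is the given inverse monoid, and $\preceq$ is its
natural partial order. If $(p,a,q)$ is an edge of an $R$-closed graph then there are edges
$(p,a,q')$ and $(q',a^{-1},p)$, and foldedness forces $q' = q$. So for each word $w$ the graph
$\Gamma_R(w)$ is a connected deterministic inverse automaton, and it accepts exactly the words
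above $w$. These properties characterise the Sch\"utzenberger automaton of $w$, and we recover
Stephen's theorem \cite{Stephen90}.

We now turn to two-sided pretzel monoids. For \textit{any} set $W$ of terms, let
$$M_W = \Ad{\Sigma}{U = U^+ \ (U \in W)}.$$
Starting from $T_X$, repeatedly identify two distinct vertices, either by folding or because they
form a pair in $[U]$ for some $U \in W$. The number of vertices decreases, so the process stops
at a finite graph. Let $P_W(X)$ be its core.

\begin{theorem}\label{thm_pretzel}
Terms $X$ and $Y$ are equal in $M_W$ if and only if the finite graphs $P_W(X)$ and $P_W(Y)$ are
isomorphic. For finite $W$, equality can be decided in time polynomial in the total length of
$X$, $Y$ and $W$.
\end{theorem}
\begin{proof}
Let $R$ be the set of defining relations. A graph $G$ satisfies $(U,U^+)$ exactly when $[U]_G$ is
contained in the identity relation. So the graph at which the process stops is $R$-closed, and
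every morphism from $T_X$ to an $R$-closed graph factors through it. It is thus equivalent to
$\Gamma_R(X)$, and the first claim follows from Theorem~\ref{thm_main}. Reachability and the
relations $[U]$ can be computed by Boolean matrix operations, so the process takes polynomial
time. There is no need to find cores: it suffices to test, in the same way, whether the graph
obtained from each of $X$ and $Y$ accepts the other term.
\end{proof}

For example, let $\Sigma = \{a\}$ and $W = \{a^2\}$. A tree containing a directed path of length
two collapses onto a cycle of length two, and any other tree retracts onto at most one edge. So
$M_W$ has the six elements $1$, $a^+$, $a^*$, $a$, $a^2$ and $a^3$.

Suppose instead that $W$ is the set of words representing $1$ in a cancellative monoid $K$
generated by $\Sigma$. If a term $X$ represents $1$ in $K$ then the label $w$ of its trunk lies in
$W$. Since $X \preceq w$ in $M_W$, Proposition~\ref{prop_order}(ii) shows that $X$ represents an
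idempotent. So the morphism $M_W \to K$ is \textit{idempotent-pure}, meaning that only idempotents
are sent to idempotents. By its presentation, $M_W$ is initial among $\Sigma$-generated adequate
monoids with an idempotent-pure morphism to $K$ respecting the generators. Together with
Theorem~\ref{thm_pretzel}, this gives the two-sided counterpart of the main results of
\cite{Pretzel}.

Finally, the monoids to which Theorem~\ref{thm_main} applies have an intrinsic description.

\begin{theorem}
An adequate monoid $M$ generated by $\Sigma$ has a kernel presentation on $\Sigma$ if and only if
each of its elements has exactly one reduced factorisation.
\end{theorem}
\begin{proof}
Necessity follows from Lemma~\ref{lemma_exists} and Proposition~\ref{prop_unique}. For
sufficiency, let $R$ be the set of all kernel relations which hold in $M$, and let
$\pi : \Ad{\Sigma}{R} \to M$ be the natural surjection. By the choice of $R$, it is
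idempotent-pure and injective on idempotents.

Suppose that $\pi(x)$ is invertible, and choose $y$ with $\pi(y) = \pi(x)^{-1}$. Then $y^+ = x^*$
and $y^* = x^+$, and both $xy$ and $yx$ are idempotent, so $x$ is invertible. If $g$ and $h$ are
invertible and $\pi(g) = \pi(h)$, then they lie in the same hom-set and $gh^{-1}$ is idempotent,
so $g = h$. Hence $\pi$ takes reduced factorisations injectively to reduced factorisations. Their
existence in $\Ad{\Sigma}{R}$ and their uniqueness in $M$ now show that $\pi$ is injective.
\end{proof}

\end{document}
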